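\documentclass[pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{criterion}{Instability criterion}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dr}{\,\mathrm{d}\mathbf{r}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Instability of highly charged vortices in Nonlinear Schr\"odinger equations with ponderomotive and other self-focusing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vortex solitons of the ponderomotive model of laser beams in plasma. Recent computations found those of topological charge $S=1$ and $S=2$ to be unstable at the frequencies sampled. Here we prove that every nodeless vortex with $S\ge17$ is spectrally and orbitally unstable, at every frequency, in two and in three dimensions. The spectral result holds, with the same threshold, for every self-focusing nonlinearity, however strongly it saturates. Unless the vortex is already unstable to axisymmetric perturbations, all azimuthal harmonics $11\le k\le S-6$ grow. In that case we also bound the growth rate from below: for planar ponderomotive vortices with $S\ge30$ and frequency $\omega$, it is at least $\omega(1-\omega)/60$. For $1\le S\le16$ we obtain only a weaker conclusion, valid for all charges: no vortex locally minimizes the energy at fixed norm and angular momentum. The proofs use no approximation of the vortex profile.
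\end{abstract}

\maketitle

\section{Introduction}

Saturation of the nonlinearity is a classical way of arresting collapse in the focusing nonlinear Schr\"odinger (NLS) equation, and it yields stable solitary waves in more than one dimension~\cite{VK}. It does not appear to do the same for vortex solitons. In saturable media these rings are seen to break into fragments that fly off tangentially~\cite{FS,review}. The evidence comes from experiments, from numerical spectra at low charge, and from approximate treatments of azimuthal modulations of a ring~\cite{FS,Soto,Caplan}. Similar breakup has lately been computed for degenerate plasmas~\cite{MB}. On the other hand, a competing defocusing term can stabilize vortices~\cite{PW}, so their instability is not a consequence of the ring geometry alone.

Rigorous results are much scarcer. The vortex rotates differentially, so its unstable eigenvalues are complex, and the variational arguments that work for ground states and line solitons do not detect them. The closest theorem known to us is due to Mizumachi~\cite{Miz}. For each pure power nonlinearity in the plane, he showed that vortices whose charge $S$ exceeds an unspecified number, depending on the power, are unstable to azimuthal harmonics with $1\ll k\ll S$. His proof approximates the ring by the explicit one-dimensional soliton. We are not aware of a proof of azimuthal instability for a saturable medium, or in three dimensions.

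The model that motivates us is the ponderomotive one of Ref.~\cite{LLT}. It was recently studied by Campbell, Cuevas-Maraver, Goh and Kevrekidis~\cite{CCGK}, who found numerically that its planar vortices with $S=1,2$ are unstable at each frequency examined. They concluded that the model has no stable vortices. Such a statement concerns infinitely many charges. It also concerns the strongly saturated limit, which has no scaling symmetry to relate it to other frequencies.

Here we prove it for all nodeless vortices with $S\ge17$. The threshold is independent of the frequency and of the self-focusing law, and it also applies to three-dimensional vortex tori. The idea is to switch on the differential rotation gradually. Without it there is a real unstable eigenvalue, and we show that this eigenvalue then remains in a fixed compact part of the unstable half-plane. We use complex multipliers, in the spirit of the Miles--Howard theorem for stratified shear flows~\cite{Miles,Howard}. There such multipliers exclude growing modes altogether, whereas here they exclude eigenvalues only from a strip that the growing mode would have to cross.

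Section II contains the setup, the statement of the results, and the properties of the linearization that we need. Section III derives an explicit instability criterion and applies it. Section IV gives our conclusions and lists what remains open. Facts specific to the planar ponderomotive model are proved in the Appendix.

\section{Model and Mathematical Setup}

We work in $\mathbb R^2$ or $\mathbb R^3$ with the equation
\begin{equation}\label{eq:NLS}
\ii\partial_t\psi=-\frac12\nabla^2\psi-f(|\psi|^2)\psi .
\end{equation}
We assume that $f$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, that $f(\rho)$ and $\rho f'(\rho)$ tend to zero as $\rho\to0$, and that the medium is self-focusing, $f'\ge0$. The ponderomotive model is $f(\rho)=1-\e^{-\rho}$. The law $\rho/(1+\rho)$ and all positive powers are also included.

Let $(r,\theta)$ be polar coordinates, supplemented by $z$ in 3D. By a \emph{vortex} we mean a solution $\e^{\ii\omega t}\Psi$ with $\omega>0$ and
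\begin{equation}
\Psi=\phi\,\e^{\ii S\theta}\in H^1\cap L^\infty,\qquad S=1,2,\dots,
\end{equation}
where $\phi$ is independent of $\theta$ and positive for $r>0$. By standard elliptic theory $\Psi$ is $C^1$, belongs to $H^2$, and decays exponentially, also in the $H^2$ sense. Its norm and transverse kinetic integral are
\begin{equation}
P=\int\phi^2\dr,\qquad K=K_r+K_\theta,\qquad K_r=\int\phi_r^2\dr,\qquad K_\theta=S^2\int\frac{\phi^2}{r^2}\dr .
\end{equation}

Let $X$ be the space of $\theta$-independent functions $u$ with $u,\ u/r,\ \nabla u\in L^2$. For an integer $j\ne0$, we have $u\e^{\ii j\theta}\in H^1$ exactly when $u\in X$. Smooth functions with compact support off the axis are dense in $X$. Throughout we use the notation
\begin{equation}
\dot u=r\partial_r u,\qquad \langle u,v\rangle=\int u\,\bar v\,\frac{\dr}{r^2},\qquad \|u\|^2=\langle u,u\rangle .
\end{equation}
The dot is antisymmetric for this \emph{weighted} product. We set
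\begin{equation}
L_-=-\nabla^2+\frac{S^2}{r^2}+2\omega-2f(\phi^2),\qquad L_+=L_--4Q,\qquad Q=\phi^2f'(\phi^2).
\end{equation}
Their forms on $X$ are written $L_\pm[u,v]=\int(L_\pm u)\bar v\dr$ and $L_\pm[u]=L_\pm[u,u]$. The stationary equation is $L_-\phi=0$. Since $\phi>0$, the operator $L_-$ is nonnegative and zero is a simple isolated eigenvalue. The function $Q$ is bounded and tends to zero at infinity. It does not vanish identically, since otherwise $f(\phi^2)=0$ and $L_-$ would have no kernel. We denote by $n(L_+)$ the number of negative eigenvalues of $L_+$, which is at least one because $L_+[\phi]<0$.

As in Ref.~\cite{CCGK}, we decompose perturbations into azimuthal harmonics,
\begin{equation}
\psi=\e^{\ii\omega t+\ii S\theta}\left[\phi+a\,\e^{\lambda t+\ii k\theta}+\bar b\,\e^{\bar\lambda t-\ii k\theta}\right].
\end{equation}
To linear order, $\mu=2\ii\lambda$ is an eigenvalue, with eigenvector $(a,b)$, of
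\begin{equation}\label{eq:H}
\mathcal H_\sigma=\begin{pmatrix}L_-+\dfrac{k^2+\sigma}{r^2}-2Q&-2Q\\[2mm] 2Q&-L_--\dfrac{k^2-\sigma}{r^2}+2Q\end{pmatrix}
\end{equation}
at $\sigma=2Sk$. Spectral instability means that $\im\mu=2\re\lambda>0$ for some $k$. In terms of $u=a+b$ and $v=a-b$, the eigenvalue problem reads
\begin{equation}\label{eq:uv}
(r^2L_-+k^2)v=Du,\qquad (r^2L_++k^2)u=Dv,\qquad D=\mu r^2-\sigma .
\end{equation}
The differential rotation enters only through $\sigma$. Our results are the following.

\begin{theorem}
Consider any vortex of Eq.~\eqref{eq:NLS}.
\begin{itemize}
\item[(a)] If $S\ge17$, it is spectrally unstable. In the ponderomotive model it is also orbitally unstable in $H^1$.
\item[(b)] If $n(L_+)\ge2$, there is a real eigenvalue $\lambda>0$ with $k=0$. If $n(L_+)=1$, every harmonic $11\le k\le S-6$ has an eigenvalue with $\re\lambda>(3/k)|\im\lambda|$.
\item[(c)] If $n(L_+)=1$ and $S\ge30$, some eigenvalue satisfies $\re\lambda\ge K/(40P)$. In the planar ponderomotive model this is at least $\omega(1-\omega)/60$.
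\item[(d)] For every $S\ge1$, the vortex is not a local minimizer of the energy at fixed norm and angular momentum.
\end{itemize}
\end{theorem}

The Appendix shows that planar ponderomotive vortices with $n(L_+)=1$ exist for all $S\ge1$ and $0<\omega<1$. We do not need them to be unique or nondegenerate.

We start from the classical variational argument for real eigenvalues~\cite{VK,Gr}.

\begin{lemma}\label{lem:real}
Let $A$ be self-adjoint with $A\ge\mathrm{const}>0$. Let $B=A-C$, where $C$ is bounded, self-adjoint, and compact relative to the form of $A$. If the form of $B$ takes a negative value, there are $\nu>0$ and nonzero $u,v$ with $Av=\ii\nu u$ and $Bu=\ii\nu v$.
\end{lemma}

\begin{proof}
Minimize $B[u]$ subject to $(A^{-1}u,u)=1$, where $(\cdot,\cdot)$ is the product of the underlying Hilbert space. Since $(u,u)^2\le A[u](A^{-1}u,u)$, the infimum $-\nu^2<0$ is finite, and a minimizing sequence is bounded in the form domain. A weak limit satisfies $B[u]\le-\nu^2$ and $(A^{-1}u,u)\le1$, so it is a minimizer. Thus $Bu=-\nu^2A^{-1}u$, and we take $v=\ii\nu A^{-1}u$.
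\end{proof}

If $n(L_+)\ge2$, then $L_+$ takes a negative value on the $L^2$-orthogonal complement of $\phi$. Applying Lemma~\ref{lem:real} on that space gives $L_-v=\ii\nu u$ and $L_+u=\ii\nu v+\mathrm{const}\cdot\phi$. The last term can be absorbed into $v$. This solves Eq.~\eqref{eq:uv} with $k=\sigma=0$ and $\lambda=\nu/2$, and proves the first half of (b).

The rest of the analysis depends on two numbers,
\begin{equation}
\kappa^2=\sup_{u\in X\setminus\{0\}}\frac{-L_+[u]}{\|u\|^2},\qquad
\ell=\sup_{u\in X\setminus\{0\}}\frac{-L_+[u]}{\int|u|^2\dr}.
\end{equation}
The form $L_+$ is coercive on $X$ up to a bounded, compactly supported potential. Hence both suprema are finite and attained. Let $\chi$ be a real maximizer for the first, so that
\begin{equation}\label{eq:chi}
r^2L_+\chi=-\kappa^2\chi,\qquad\|\chi\|=1 .
\end{equation}
Both numbers have lower bounds that do not depend on $f$.

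\begin{lemma}\label{lem:kappa}
Every vortex has $\kappa>2$. If $S\ge2$, then
\begin{equation}\label{eq:kappa}
\kappa^2\ge S^2+1,\qquad \ell\ge\Big(1-\frac2{S^2}\Big)\frac K{2P}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $r\partial_r$ to $L_-\phi=0$ gives $r^2L_+\dot\phi=2(S^2\phi-\ddot\phi)$. Hence $L_+[\dot\phi]=0$ and $L_+[\dot\phi,\phi]=2K$. It follows that
\[
L_+[\phi-\dot\phi]=-4K-4\int Q\phi^2\dr<-4K,\qquad \|\phi-\dot\phi\|^2=\|\phi\|^2+\|\dot\phi\|^2\le K ,
\]
so $\kappa>2$.

Now let $S\ge2$, $p=\phi_r$ and $q=\phi/r$. Both lie in $X$, because $(\partial_x\pm\ii\partial_y)\Psi=(p\mp Sq)\e^{\ii(S\pm1)\theta}\in H^1$. The stationary equation yields
\begin{equation}\label{eq:pq}
r^2L_+p=2S^2q-p,\qquad r^2L_+q=2p-q-4r^2Qq .
\end{equation}
Since $\dot q=p-q$, we have $\langle p,q\rangle=\|q\|^2$. Moreover $\int pq\dr=\int Qpq\dr=0$. Indeed, $rpq$ and $rQpq$ are radial derivatives of functions of $\phi$, and $\phi$ vanishes on the axis and at infinity. The symmetry $L_+[p,q]=L_+[q,p]$ therefore gives $\|p\|=S\|q\|$. This is an exact version of the balance that fixes the ring radius in Ref.~\cite{Miz}. From Eq.~\eqref{eq:pq} and $Q\ge0$,
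\begin{equation}\label{eq:table}
L_+[p]=S^2\|q\|^2,\quad L_+[p,q]=(2S^2-1)\|q\|^2,\quad L_+[q]\le\|q\|^2,\quad \|\dot q\|^2=(S^2-1)\|q\|^2 .
\end{equation}

Put $m=\sqrt{S^2-2}$ and $w=p-(2+\ii m)q=\dot q-(1+\ii m)q$. Then
\[
\|w\|^2=2\|\dot q\|^2,\qquad L_+[w]\le-6\|\dot q\|^2,\qquad \im\langle\dot w,w\rangle=-2m\|\dot q\|^2 .
\]
The trial function $\zeta=r^{\ii m}w$ thus satisfies
\[
L_+[\zeta]=L_+[w]+m^2\|w\|^2+2m\im\langle\dot w,w\rangle\le-(3+m^2)\|\zeta\|^2 ,
\]
which is the first bound in Eq.~\eqref{eq:kappa}.

For the same function, $L_+[\zeta]\le-2(S^4-1)\|q\|^2$ and $\int|\zeta|^2\dr=\int[p^2+(S^2+2)q^2]\dr\le(1+2/S^2)K$. Consequently
\begin{equation}\label{eq:ellK}
\ell K\ge2S^2(S^2-2)\|q\|^2\ge2\Big(1-\frac2{S^2}\Big)\frac{K_\theta^2}{P},
\end{equation}
where the last step is the Cauchy--Schwarz inequality. This gives the second bound if $K_\theta\ge K/2$.

If instead $K_r\ge K/2$, take $\zeta=\e^{\ii\nu r}(p-\ii\nu\phi)$ with $\nu^2=K_r/P$. Then $\int|\zeta|^2\dr=2K_r$ and $\int(\phi p_r-p^2)\dr=-2K_r$. Using $L_+[\phi]<0$, Eq.~\eqref{eq:table} and the first inequality of Eq.~\eqref{eq:ellK}, we find
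\[
-2K_r\ell\le L_+[\zeta]\le S^2\|q\|^2-2\nu^2K_r\le\frac{\ell K_r}{S^2-2}-2\nu^2K_r .
\]
Hence $\ell\ge2\nu^2(S^2-2)/(2S^2-3)\ge(1-2/S^2)K/(2P)$.
\end{proof}

Part (d) follows at once. Choose a real smooth $u$, compactly supported off the axis, with $L_+[u]<-4\|u\|^2$. Consider $c_\delta(\phi+\delta u\cos2\theta)\e^{\ii S\theta}$, where $c_\delta=1+O(\delta^2)$ keeps the norm equal to $P$. The factor multiplying $\e^{\ii S\theta}$ is real, so the angular momentum about the axis is exactly $SP$. The energy is $H=\int[\frac12|\nabla\psi|^2-F(|\psi|^2)]\dr$, with $F(\rho)=\int_0^\rho f$. Since $\Psi$ is a critical point of $H+\omega P$, the energy changes by $\frac14\delta^2(L_+[u]+4\|u\|^2)+o(\delta^2)$. This is negative for small $\delta\ne0$.

\emph{From now on we assume $n(L_+)=1$.} Then $L_+$ is nonnegative on the functions with $\langle u,\chi\rangle=0$, that is,
\begin{equation}\label{eq:gap}
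L_+[u]\ge-\kappa^2|\langle u,\chi\rangle|^2\qquad(u\in X).
\end{equation}
This forces $\chi$ to concentrate on a ring of relative width of order $1/\kappa$. To express it, let $\E g=\langle g\chi,\chi\rangle$ be the mean of $g$ in the probability measure $\chi^2r^{-2}\dr$. The next lemma is the standard passage from a Poincar\'e inequality to exponential moments~\cite{GM,AS}.

\begin{lemma}\label{lem:conc}
Let $g(r)$ be a nonvanishing complex $C^1$ function with $|\dot g|\le\delta\kappa|g|$, where $0\le\delta<1$. Then $\E|g|^2<\infty$ and
\begin{equation}\label{eq:conc}
(1-\delta^2)\,\E|g|^2\le|\E g|^2,\qquad (1-\delta^2)\,(\E|g|^2)^{1/2}\le\exp\E\ln|g| .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $g$, testing Eq.~\eqref{eq:chi} with $|g|^2\chi$ gives $L_+[g\chi]=\E|\dot g|^2-\kappa^2\E|g|^2$. With Eq.~\eqref{eq:gap}, this gives the first inequality. For general $g$, apply it to $g_j=g\min(1,j/|g|)$, which obeys the same derivative bound. If $\pi_M$ is the probability that $|g|>M$, then
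\[
\sqrt{1-\delta^2}\,(\E|g_j|^2)^{1/2}\le\E|g_j|\le M+\sqrt{\pi_M}\,(\E|g_j|^2)^{1/2}.
\]
For large $M$ this bounds $\E|g_j|^2$ uniformly, and we may let $j\to\infty$.

Next apply the first inequality successively to $|g|,|g|^{1/2},|g|^{1/4},\dots$, using $1-4^{-j}\delta^2\ge(1-\delta^2)^{4^{-j}}$. We obtain $\E|g|^2\le(1-\delta^2)^{-2}(\E|g|^{2/2^j})^{2^j}$ for every $j$. The limit $j\to\infty$ is the second inequality.
\end{proof}

In particular the radius $r_*=\exp\E\ln r$ is finite and positive. Equation~\eqref{eq:gap} and the Cauchy--Schwarz inequality give $\ell\le\kappa^2\,\E r^{-2}$. Lemma~\ref{lem:conc} with $g=1/r$ then shows that
\begin{equation}\label{eq:rstar}
\frac{\kappa^2}{r_*^2}\ge(1-\kappa^{-2})^2\,\ell .
\end{equation}

\section{Azimuthal instability of the vortices}

For a harmonic $1\le k<\kappa$ and a free parameter $\epsilon>0$, define
\begin{equation}\label{eq:Gamma}
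s_-^2=\frac{(1+\epsilon^2)^2}{4\epsilon^2},\quad
s_+^2=\frac{(1+\epsilon^2)(9+\epsilon^2)}{4\epsilon^2},\quad
\Lambda=\kappa^2-k^2,\quad
\Gamma^2=\frac{(k^2-s_-^2)(k^2-2s_+^2)\Lambda^2}{(k^2-s_+^2)(\Lambda+s_+^2)} .
\end{equation}
All square roots are taken positive. Note that $1\le s_-<s_+$.

\begin{criterion}
Suppose that $n(L_+)=1$, $k\ne S$, $\sqrt2s_+<k<\kappa$, $s_++2<\kappa$, and
\begin{equation}\label{eq:crit}
\Gamma>2Sk\epsilon .
\end{equation}
Then $\mathcal H_{2Sk}$ has an eigenvalue with $\re\mu\ge0$ and
\begin{equation}\label{eq:h0}
\im\mu-\epsilon\re\mu\ \ge\ h_0:=\frac{\Gamma-2Sk\epsilon}{r_*^2}\left[1-\frac{(s_++2)^2}{\kappa^2}\right]>0 .
\end{equation}
\end{criterion}

\begin{proof}
In the first four steps, $\sigma$ is any number in $[0,2Sk]$ and $(u,v)\in X^2$ is a nonzero solution of Eq.~\eqref{eq:uv} with $\im\mu>0$. Since $D$ does not vanish, $v\ne0$. We put
\begin{equation}\label{eq:tau}
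\tau=\frac{\re D}{\im D},\qquad\text{so that}\qquad \dot\tau=2\Big(\frac{\re\mu}{\im\mu}-\tau\Big)\ge0 .
\end{equation}

\emph{1. A multiplier inequality.} Let $\vartheta(r)$ satisfy $|\vartheta|<\pi/2$ and $|\dot\vartheta|\le2s\cos\vartheta$, and set $G=\sqrt{\cos\vartheta}\,\e^{-\ii\vartheta/2}$. Then $|\dot G|\le s|G|$ and $2G\bar G_r=(\e^{\ii\vartheta})_r$. Expanding the gradients shows that, for $w\in X$,
\begin{equation}\label{eq:IMS}
\re L_\pm[w,\e^{-\ii\vartheta}w]=L_\pm[Gw]-\|\dot Gw\|^2\ge L_\pm[Gw]-s^2\|Gw\|^2 .
\end{equation}
Take two such phases $\vartheta_\pm$, with constants $s_\pm'$ and factors $G_\pm$, subject to
\begin{equation}\label{eq:sum}
\vartheta_++\vartheta_-=2\arctan\tau .
\end{equation}
Since $D=\ii|D|\e^{-\ii\arctan\tau}$, this means that $\e^{\ii\vartheta_-}D=-\overline{\e^{\ii\vartheta_+}D}$. Pair the two equations~\eqref{eq:uv} with $\e^{-\ii\vartheta_-}v$ and $\e^{-\ii\vartheta_+}u$, respectively, and add the real parts. The right-hand sides cancel. Using $L_-\ge0$, we get
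\begin{equation}\label{eq:main}
(k^2-s_-'^2)\|G_-v\|^2+L_+[G_+u]+(k^2-s_+'^2)\|G_+u\|^2\le0 .
\end{equation}
The choice $\vartheta_+\equiv-\pi/2$, $G_+=0$ is also allowed, because the second equation then contributes a purely imaginary left-hand side.

\emph{2. The sign of $\re\mu$.} Suppose that $\re\mu<0$. Then $\tau<0$ and $0\le\dot\tau\le2|\tau|$. Choose $\vartheta_+=-\pi/2$ and $\vartheta_-=\pi/2+2\arctan\tau$. We have $\cos\vartheta_-=2|\tau|/(1+\tau^2)$, and hence $|\dot\vartheta_-|\le2\cos\vartheta_-$. Equation~\eqref{eq:main} becomes $(k^2-1)\|G_-v\|^2\le0$, which is impossible. Therefore $\re\mu\ge0$.

\emph{3. Choice of the phases.} Suppose now that $h=\im\mu-\epsilon\re\mu>0$. Then
\begin{equation}\label{eq:tauh}
(1-\epsilon\tau)\im D=hr^2+\epsilon\sigma>0,\qquad 0\le\dot\tau\le\frac2\epsilon(1-\epsilon\tau).
\end{equation}
We choose
\begin{equation}
\vartheta_-=\arctan\Big(\frac{1+\epsilon^2}{2}\,\tau-\epsilon\Big)
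\end{equation}
and define $\vartheta_+$ by Eq.~\eqref{eq:sum}. With $Z=\tau^2+(2-\epsilon\tau)^2$, direct calculation gives
\begin{align}
\cos\vartheta_-&=\frac2{\sqrt{(1+\epsilon^2)Z}},&
\cos\vartheta_+&=\frac{(1-\epsilon\tau)^2}{1+\tau^2}\cos\vartheta_-,\label{eq:cos}\\
\frac{\mathrm d\vartheta_-}{\mathrm d\tau}&=\frac2Z,&
\frac{\mathrm d\vartheta_+}{\mathrm d\tau}&=\frac{2(1-\epsilon\tau)(3-\epsilon\tau)}{(1+\tau^2)Z}.
\end{align}
Since $\vartheta_+=\arctan\epsilon$ at $\tau=0$, it follows that $|\vartheta_+|<\pi/2$ for all $\tau<1/\epsilon$. By Eq.~\eqref{eq:tauh},
\[
\frac{|\dot\vartheta_-|}{2\cos\vartheta_-}\le\frac{\sqrt{1+\epsilon^2}}{\epsilon}\,\frac{1-\epsilon\tau}{\sqrt Z}\le s_-,\qquad
\frac{|\dot\vartheta_+|}{2\cos\vartheta_+}\le\frac{\sqrt{1+\epsilon^2}}{\epsilon}\,\frac{3-\epsilon\tau}{\sqrt Z}\le s_+ .
\]
Here we applied the Cauchy--Schwarz inequality to $2(1-\epsilon\tau)=(2-\epsilon\tau)-\epsilon\tau$ and to $2(3-\epsilon\tau)=3(2-\epsilon\tau)+\epsilon\tau$. Thus Eq.~\eqref{eq:main} holds with $s'_\pm=s_\pm$. The purpose of this choice is the following consequence of Eqs.~\eqref{eq:tauh} and~\eqref{eq:cos}:
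\begin{equation}\label{eq:key}
|D|\,|G_+|=(hr^2+\epsilon\sigma)\,|G_-| .
\end{equation}

\emph{4. Control of the negative direction.} Let $U=G_+u$ and $Y=\chi/\bar G_+$. By Lemma~\ref{lem:conc}, $\|Y\|$ is finite, and the angle $\varphi\in[0,\pi/2]$ defined by $\cos\varphi=|\langle Y,\chi\rangle|/\|Y\|$ satisfies $\kappa\sin\varphi\le s_+$. Let $\alpha$ and $\beta$ be the norms of the components of $U$ parallel and orthogonal to $Y$. Then $|\langle U,\chi\rangle|\le\alpha\cos\varphi+\beta\sin\varphi$.

Write $A=k^2-s_+^2$, so that $s_+^2<A<\kappa^2$. Using Eq.~\eqref{eq:gap} and minimizing over $\beta$, we obtain
\begin{align}
L_+[U]+A\|U\|^2&\ge A(\alpha^2+\beta^2)-\kappa^2(\alpha\cos\varphi+\beta\sin\varphi)^2\nonumber\\
&\ge-\frac{A(\kappa^2-A)}{A-\kappa^2\sin^2\varphi}\,\alpha^2
\ \ge\ -\frac{(k^2-s_+^2)(\Lambda+s_+^2)}{k^2-2s_+^2}\,\alpha^2 .
\end{align}
Inserting this into Eq.~\eqref{eq:main} gives
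\begin{equation}\label{eq:lower}
\Gamma\,\|G_-v\|\le\Lambda\alpha .
\end{equation}
On the other hand, pairing the second equation of~\eqref{eq:uv} with $\chi$ gives $-\Lambda\langle u,\chi\rangle=\langle Dv,\chi\rangle$. Since $\langle u,\chi\rangle=\langle U,Y\rangle$, Eq.~\eqref{eq:key} yields
\begin{equation}\label{eq:upper}
\Lambda\alpha\,\|Y\|\le\|G_-v\|\,\|(hr^2+\epsilon\sigma)Y\| .
\end{equation}
Finally, apply Lemma~\ref{lem:conc} to $g=r^2/|G_+|$ with $\delta=(s_++2)/\kappa$, followed by Jensen's inequality:
\[
(1-\delta^2)\|r^2Y\|\le r_*^2\exp\E\ln|G_+|^{-1}\le r_*^2\|Y\| .
\]
As $v\neq0$, Eqs.~\eqref{eq:lower} and~\eqref{eq:upper} imply $\Gamma\le\epsilon\sigma+hr_*^2/(1-\delta^2)$. Since $\sigma\le2Sk$, we conclude that \emph{$h>0$ implies $h\ge h_0$}.

\emph{5. Continuation in $\sigma$.} The centrifugal coefficients in Eq.~\eqref{eq:H} satisfy $S^2+k^2\pm\sigma\ge(S-k)^2\ge1$. Hence the diagonal entries are self-adjoint with form domain $X$, and their resolvents are norm-continuous in $\sigma\in[0,2Sk]$. The off-diagonal part is bounded and relatively compact. The nonreal spectrum of $\mathcal H_\sigma$ therefore consists of isolated eigenvalues of finite multiplicity, with $|\im\mu|\le2\max|Q|$.

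Consider the open sector $\Sigma=\{\im\mu>0,\ \im\mu>\epsilon\re\mu\}$. By steps 2 and 4, the spectrum of $\mathcal H_\sigma$ in $\Sigma$ lies in the compact set
\[
\{\re\mu\ge0,\quad \im\mu-\epsilon\re\mu\ge h_0,\quad \im\mu\le2\max|Q|\}\subset\Sigma,
\]
which does not depend on $\sigma$. Surround this set by a fixed contour in $\Sigma$. The corresponding Riesz projection is norm-continuous in $\sigma$, so its rank is constant~\cite{Kato}.

At $\sigma=0$, Lemma~\ref{lem:real} applies to the pair $L_\mp+k^2/r^2$, because $k<\kappa$. It gives an eigenvalue $\mu=\ii\nu\in\Sigma$. The rank is thus positive at $\sigma=0$, and hence also at $\sigma=2Sk$.
\end{proof}

To complete the proof of the Theorem we take $k\ge11$ and $\epsilon=3/k$. Then $2Sk\epsilon=6S$, and
\[
\frac{s_+^2}{k^2}=\frac14\Big(1+\frac9{k^2}\Big)\Big(1+\frac1{k^2}\Big)<0.271,\qquad
\frac{s_-^2}{k^2}=\frac1{36}\Big(1+\frac9{k^2}\Big)^2<0.0321 .
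\]
In particular, both $\sqrt2s_+$ and $s_++2$ are smaller than $k$. Since $0.9679\times0.458/0.729>0.608$, we have for $k<\kappa$
\begin{equation}\label{eq:num}
\frac{0.608}{\Gamma^2}\le\frac1{k^2\Lambda}+\frac{0.271}{\Lambda^2}.
\end{equation}

\begin{itemize}

\item \emph{Unstable band:} let $11\le k\le S-6$, so that $S\ge17$. Lemma~\ref{lem:kappa} gives $\Lambda\ge\Lambda_0=S^2+1-k^2>0$. Condition~\eqref{eq:crit} therefore holds if
\[
\Phi=\frac{S^2}{k^2\Lambda_0}+\frac{0.271\,S^2}{\Lambda_0^2}<\frac{0.608}{36}=0.016888\ldots
\]
The function $\Phi$ is convex in $k^2$, so it suffices to check the endpoints. These are $k=11$, where $\Lambda_0=S^2-120$, and $k=S-6$, where $\Lambda_0=12S-35$. At each of them $\Phi$ decreases with $S$. They coincide at $S=17$, where
\[
\Phi=\frac{289}{121\cdot169}+\frac{0.271\cdot289}{169^2}<0.016875 .
\]
Since $\mu=2\ii\lambda$, the criterion proves the second half of (b). Together, the two halves of (b) give the spectral statement in (a).

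\item \emph{Orbital instability:} we use the theorem of Georgiev and Ohta~\cite{GO}, in the following special case. Let the dimension be two or three, and let the map $\psi\mapsto f(|\psi|^2)\psi$ of $\mathbb R^2$ have a globally Lipschitz derivative that vanishes at the origin. Then an $H^1$ standing wave with $\omega>0$, real or complex, whose linearization has an eigenvalue with $\re\lambda>0$ is unstable in $H^1$ modulo phase rotations and translations. The map $(1-\e^{-|\psi|^2})\psi$ has bounded second derivatives and vanishes to third order at the origin. This completes (a).

\item \emph{Growth rate:} let $S\ge30$, so that $\kappa>30$. The interval $[0.64\kappa,0.71\kappa]$ is longer than 2, so it contains an integer $k\ne S$, and $k\ge11$. With $y=k^2/\kappa^2$, Eq.~\eqref{eq:num} and convexity in $y$ give
\[
0.608\,\frac{\kappa^4}{\Gamma^2}\le\frac1{y(1-y)}+\frac{0.271}{(1-y)^2}<5.11 .
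\]
Hence $\Gamma>0.34\kappa^2$, whereas $6S<0.2\kappa^2$. Also $(s_++2)/\kappa<0.44$, so the bracket in Eq.~\eqref{eq:h0} exceeds $0.8$. The criterion and Eqs.~\eqref{eq:rstar} and~\eqref{eq:kappa} now give
\[
\re\lambda\ge\frac{h_0}{2}\ge0.056\,\frac{\kappa^2}{r_*^2}\ge0.056\times0.995\,\frac K{2P}>\frac K{40P}.
\]
With Eq.~\eqref{eq:KP} of the Appendix, this proves (c).

\end{itemize}

\section{Conclusions and Future Challenges}

We have shown that no self-focusing medium of the form~\eqref{eq:NLS} supports a spectrally stable nodeless vortex of charge $S\ge17$, in two or three dimensions. For the ponderomotive model, this proves the conclusion of Ref.~\cite{CCGK} for all but sixteen charges, over the whole frequency range and also at the nonlinear level. Compared with Ref.~\cite{Miz}, the charge threshold is explicit and independent of the nonlinearity, and the unstable band extends to within six units of the charge. The growth rate is bounded below by a fixed fraction of the transverse kinetic energy per unit norm.

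In the proof of spectral instability, the sign of $f'$ was needed only for the inequality $L_+[q]\le\|q\|^2$ in Eq.~\eqref{eq:table}. The argument therefore also restricts competing nonlinearities such as the cubic-quintic one: a spectrally stable vortex with $S\ge17$ must satisfy $\int f'(\phi^2)\phi^4r^{-2}\dr<0$.

We have not proved spectral instability for $1\le S\le16$. For these charges we have only the energetic statement (d), which does not by itself produce a growing mode. The cases $S=1,2$ thus still rest on the computations of Ref.~\cite{CCGK}. We expect the number 17 to be an artifact of the estimates, which use nothing about $L_-$ except its sign. Information on its spectral gap may lower the threshold. Vortices with radial nodes, for which $L_-$ is indefinite, are another open case. Finally, our analysis concerns only the onset of the breakup. The fate of the fragments, and the transverse splinters seen in the collisions of Ref.~\cite{CCGK}, await an analytical description.

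\appendix

\section{Planar ponderomotive vortices}

Here the dimension is two, $f(\rho)=1-\e^{-\rho}$ and $F(\rho)=\rho-f(\rho)$. We write $\Pi=\rho f-F$. Since $\Pi'=\rho\e^{-\rho}$ and $f\le\rho$, we have $0<f^2\le2\Pi$ for $\rho>0$.

We first construct vortices with $n(L_+)=1$, by the constrained minimization of Ref.~\cite{BGK}. Fix $S\ge1$ and $0<\omega<1$. Minimize $K[u]=\int(u_r^2+S^2u^2/r^2)\dr$ over nonzero real $u\in X$ with
\[
N[u]=\int[F(u^2)-\omega u^2]\dr\ge0 .
\]
This set is not empty, because $F(\rho)/\rho\to1$ as $\rho\to\infty$. Dilations preserve $K$ and the sign of $N$, so a minimizing sequence may be taken nonnegative with $\int u_j^2\dr=1$. Radial $H^1$ functions embed compactly in $L^4$~\cite{Strauss}, and $0\le F\le\rho^2/2$. A weak limit $\phi$ therefore satisfies $\int F(\phi^2)\dr\ge\omega\ge\omega\int\phi^2\dr$. It is thus nonzero and a minimizer.

We have $N[\phi]=0$, since otherwise a slightly smaller multiple of $\phi$ would lower $K$. Hence $N'[\phi]\phi=2\int\Pi(\phi^2)\dr>0$. There is consequently a Lagrange multiplier, and testing with $\phi$ shows that it is positive. After a dilation, the Euler--Lagrange equation is $L_-\phi=0$. The function $\phi$ is positive for $r>0$ by uniqueness for this ordinary differential equation, and it is bounded because $\phi^2\le K/(2\pi S)$. The second-order condition for a constrained minimum says that $L_+\ge0$ on the kernel of $N'[\phi]$, which has codimension one. Thus $n(L_+)=1$.

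Next consider any planar ponderomotive vortex. Multiplying $L_-\phi=0$ by $r\phi_r$ and by $\phi$ gives, respectively,
\[
\int F\dr=\omega P,\qquad K=2\int\Pi\dr .
\]
The first identity is equivalent to $\int f\dr=(1-\omega)P$. Now multiply instead by $g(\phi)=f(\phi^2)/\phi$. Since $g\ge0$ and $g'=2\e^{-\phi^2}-f(\phi^2)/\phi^2\ge-1$, we get $2\int(f-\omega)f\dr\ge-K$. Therefore
\begin{equation}\label{eq:KP}
2\omega(1-\omega)P=2\omega\int f\dr\le K+2\int f^2\dr\le3K .
\end{equation}

\end{document}
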